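\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{Andersen filtration and hard Lefschetz\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Andersen and Jantzen filtrations of category $\mathcal O$ can be defined
for parity sheaves with coefficients in any field. We show that in
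characteristic $p$ the dimensions of their layers, for every semisimple group
and every regular direction over $\mathbb F_p$, are given by
$p$-Kazhdan--Lusztig polynomials of larger Kac--Moody groups. For the classical
groups a variant of the construction stays inside the classical series and
yields a converse to the theorem of Gabber and Joseph. Namely, the
Kazhdan--Lusztig character formula in rank $2n$ (type $A$) or $3n$ (types
$B,C,D$, characteristic not $2$) implies local hard Lefschetz and Jantzen's
conjecture in rank $n$, in the generic direction and over the same field.
We also deduce global hard Lefschetz theorems for Schubert varieties of
dimension less than $p$. The proofs use neither weights nor Hodge--Riemann
relations.
\end{abstract}

\section{Parity sheaves on flag varieties}

\begin{Remark}\label{conv}
This section fixes notation and recalls material from \cite{JMW}. Our results
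are described from \ref{aim} on. Varieties are complex, and sheaves have
coefficients in a field $k$ of characteristic $p\geq0$. Let
$G\supset B\supset T$ be a connected reductive group or a Kac--Moody group,
with a Borel subgroup and a maximal torus. Kac--Moody groups are taken of
adjoint type, so that the simple roots form a basis of $X^*(T)$. We put
$R=H^*_B(\mathrm{pt})=S(X^*(T)\otimes k)$, with $X^*(T)$ in degree $2$.

A \textbf{flag variety} is a finite disjoint union $X$ of varieties $G/Q$, with
$Q\supset B$ parabolic of finite type. The letters $x,y,u,w$ denote $T$-fixed
points and also the $B$-orbits, or cells, through them. The cell $x$ has
dimension $|x|$, inclusion $j_x$ and constant perverse sheaf $\cC_x$. All
complexes are supported on finitely many cells.
\end{Remark}

\begin{Remark}\label{jmw}
Consider complexes which are $B$-equivariant, or merely constructible along the
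cells. Such a complex is \textbf{even} if its stalks and costalks at all points
vanish in odd degrees. A \textbf{parity complex} is a direct sum of shifts of
even complexes. Evenness is preserved by extensions and by Verdier duality, and
it can be tested after a smooth surjective pullback.

We use the following facts from \cite[\S2, \S4.1]{JMW}. For every $w$ there is
a unique indecomposable parity complex $\cE_w$ which is supported on the closure
of the cell $w$ and extends $\cC_w$. It is self-dual, and it is the same with or
without equivariance \cite[\S2]{MR}. Let $\Omega$ be an open union of cells.
Then the restrictions to $\Omega$ of the $\cE_w$ with $w\in\Omega$, again written
$\cE_w$, have local endomorphism rings, and every parity complex on $\Omega$ is a
direct sum of their shifts. Direct images along projections $G/Q\to G/Q'$
preserve parity complexes. On $G/B$ put $\theta_\sigma=\pi_\sigma^*\pi_{\sigma*}[1]$,
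where $\pi_\sigma$ is the $\PP^1$-fibration for a simple reflection $\sigma$. Each
$\cE_w$ is a summand of a complex obtained from the skyscraper $\cE_e$ at the
base point by applying such functors.
\end{Remark}

\begin{Definition}\label{SC}
The \textbf{$p$-Kazhdan--Lusztig polynomials} $h_{x,w}=\sum_ih^i_{x,w}v^i$ are
defined by $j_x^*\cE_w\cong\bigoplus_i\cC_x[i]^{\oplus h^i_{x,w}}$. We say that
\textbf{Soergel's conjecture holds} for $X$ over $k$ if all $\cE_w$ are
intersection cohomology complexes. Equivalently $h_{x,w}\in v\ZZ[v]$ for
$x\neq w$, or again, the $h_{x,w}$ are the ordinary Kazhdan--Lusztig polynomials
of $X$. For $X=G/B$ we speak of Soergel's conjecture for $G$.
\end{Definition}

\begin{Remark}\label{inherit}
Soergel's conjecture for $G$ implies it for all flag varieties of $G$, by smooth
pullback. It also implies it for all Levi subgroups, whose flag varieties are
Schubert varieties of $G$. For $p=0$ it follows from the decomposition theorem.
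For reductive $G$ and $p$ above the Coxeter number it is equivalent to Lusztig's
character formula around the Steinberg weight \cite{So00}. It can fail for
primes exponentially large in the rank \cite{Wi17}.
\end{Remark}

\begin{Remark}\label{res}
Define the \textbf{residue} of a morphism $\cE_y\to\cE_u[j]$ as follows. If
$(u,j)=(y,0)$, it is the scalar by which the morphism acts on the cell $y$.
Otherwise it is zero. Residues are multiplicative, since a composite
$\cE_y\to\cE_u[j]\to\cE_y$ is invertible only if $(u,j)=(y,0)$. So if we write
parity complexes as $\cF\cong\bigoplus_y\bar M_y(\cF)\otimes\cE_y$, residues make
$\bar M_y$ a functor to graded vector spaces.
\end{Remark}

\begin{Lemma}\label{split}
Let $i:O\hookrightarrow\Omega$ be a closed union of cells in an open union of
cells, and let $u\in\Omega\setminus O$. Let $\cK$ be a parity complex on $\Omega$
which agrees with $\cE_u$ outside $O$, and assume that $i^!\cK$ and $i^*\cK$ are
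parity. Then for $y\in O$ the natural map
$\bar M_y(i^!\cE_u)\to\bar M_y(i^*\cE_u)$ is zero, and
$$\bar M_y(i^*\cE_u)\cong
\operatorname{coker}\bigl(\bar M_y(i^!\cK)\to\bar M_y(i^*\cK)\bigr).$$
\end{Lemma}
\begin{proof}
By \ref{jmw}, $\cK$ is the sum of $\cE_u$ and a complex supported on $O$, and for
the latter $i^!\to i^*$ is an isomorphism. So the first claim implies the second.
If the first were false, some composite
$\cE_y[j]\to i^!\cE_u\to i^*\cE_u\to\cE_y[j]$ would be invertible. By adjunction
$\cE_y[j]$ would then be a summand of $\cE_u$.
\end{proof}

\begin{Lemma}\label{twist}
Let $Z$ be a locally trivial fibration with fibre $Y$ over a connected manifold.
A complex on $Z$ which is, locally on the base, the pullback of an indecomposable
complex on $Y$ is indecomposable.
\end{Lemma}
\begin{proof}
Pullback from $Y$ to its product with a ball is fully faithful. Given a
decomposition into two summands, exactly one of them therefore vanishes over each
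small ball. By connectedness it is always the same one.
\end{proof}

\section{The Andersen filtration}

\begin{Definition}\label{strings}
Let $K\supset k$ be a field and $\deg t=2$. Let $\varphi:M^!\to M^*$ be a degree
preserving map between graded free $K[t]$-modules of the same finite rank. There
are homogeneous bases with
$$\varphi(e_\nu)=t^{s_\nu}f_\nu,\qquad s_\nu\in\mathbb N\cup\{\infty\},\quad t^\infty=0.$$
Put $b_\nu=-\deg f_\nu$. We call the pairs $(b_\nu,s_\nu)$ the \textbf{strings} of
$\varphi$ and the $s_\nu$ their \textbf{lengths}. They are determined by $M^*$ and
$\operatorname{coker}\varphi$. We call $\varphi$ \textbf{balanced} if the degrees of
the $e_\nu$ are the $b_\nu$ up to order. We call it \textbf{Lefschetz} if
$s_\nu=b_\nu$ for all $\nu$. In that case $t$ satisfies hard Lefschetz on
$(\operatorname{coker}\varphi)[-1]$. For $N\geq0$ put
$$[\varphi]_N=\sum_\nu\ \sum_{0\leq j<\min(s_\nu,N)}v^{b_\nu+N-1-2j}.$$
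This is the graded dimension of $\operatorname{coker}(\varphi\bmod t^N)[N-1]$,
where $v^i$ counts degree $-i$. Finally, choose any homogeneous bases. Let
$\varphi_{\leq d}$ be the submatrix of $\varphi$ given by the basis vectors of
$M^!$ of degree $\leq d$ and those of $M^*$ of degree $\geq-d$.
\end{Definition}

\begin{Lemma}\label{crit}
Let $\varphi$ be balanced.
\begin{enumerate}
\item It is Lefschetz if and only if $\det\varphi_{\leq d}\neq0$ for all $d$.
\item Suppose that no string has length $0$. Then $\varphi$ is Lefschetz if and
only if $[\varphi]_N\in v\ZZ[v]$ for all $N$. If all lengths are finite, it is
enough to check those $N$ which occur as lengths.
\end{enumerate}
\end{Lemma}
\begin{proof}
If all lengths are finite, then $\deg e_\nu=2s_\nu-b_\nu$, hence
$\sum(b_\nu-s_\nu)=0$. So it suffices to prove finiteness together with either
$b_\nu\leq s_\nu$ for all $\nu$ or $b_\nu\geq s_\nu$ for all $\nu$.

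(1) The square matrix $\varphi_{\leq d}$ represents the map from the submodule of
$M^!$ generated in degrees $\leq d$ to the quotient of $M^*$ by the submodule
generated in degrees $<-d$. We may therefore use the bases $e_\nu,f_\nu$.
Injectivity for all $d$ then says that $s_\nu<\infty$ and $b_\nu\leq\deg e_\nu$
for all $\nu$, that is, $b_\nu\leq s_\nu<\infty$.

(2) The least exponent contributed by a finite string $(b,s)$ is
$b-s+|N-s|+1$. It is positive for all $N$ if and only if it is positive for
$N=s$, if and only if $b\geq s$. An infinite string contributes $v^{b+1-N}$ for
every $N$.
\end{proof}

\begin{Definition}\label{AF}
For an equivariant parity complex $\cF$ the natural map $j_x^!\to j_x^*$ gives a
map of graded free $R$-modules
$$\kappa_x(\cF):\ \Hom^\bullet_B(\cC_x,j_x^!\cF)\longrightarrow
\Hom^\bullet_B(\cC_x,j_x^*\cF).$$
For $\cF=\cE_w$ we write it as $\kappa_{x,w}:C^!_{x,w}\to C^*_{x,w}$. A
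\textbf{direction} is an element $\gamma\in X_*(T)\otimes K$. It is
\textbf{regular} if no root vanishes on it, and \textbf{generic} if its
coordinates are algebraically independent over $k$. Specializing along
$R\to K[t]$, $\lambda\mapsto\langle\lambda,\gamma\rangle t$, gives a map
$\kappa_{x,w}(\gamma)$, which is balanced because $\cE_w$ is self-dual. The
\textbf{Andersen filtration} $F^i$ on $K\otimes_RC^!_{x,w}$ consists of the
classes of those elements whose image under $\kappa_{x,w}(\gamma)$ is divisible
by $t^i$.

Thus $\dim F^i/F^{i+1}$ is the number of strings of length $i$. If
$\kappa_{x,w}(\gamma)$ is Lefschetz, then $F^i$ is the part of degree $\geq i$ and
$\dim F^i/F^{i+1}=h^i_{x,w}$. By \ref{crit} this happens exactly when none of the
homogeneous polynomials
$$\delta_d(x,w)=\det(\kappa_{x,w})_{\leq d}\in R$$
vanishes at $\gamma$.
\end{Definition}

\begin{Remark}\label{JF}
Let $G$ be reductive and let $\mathcal A=\bigoplus_{u,w}\Hom^\bullet(\cE_u,\cE_w)$,
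formed without equivariance. The standard modules of $\mathcal A\otimes K$ are the
$\Delta(x)=\bigoplus_wK\otimes_RC^!_{x,w}$, with simple heads $L(x)$. By naturality
of $\kappa_x$ the Andersen filtrations add up to a filtration $J^i$ of $\Delta(x)$
by submodules, the \textbf{Jantzen filtration}.

For $k=\mathbb C$ the algebra $\mathcal A$ describes a block of category
$\mathcal O$, and the $\Delta(x)$ are the Verma modules \cite{BGS}. Up to a
relabelling, our filtrations are then the original ones of Andersen \cite{An} and
Jantzen. This was shown by Soergel \cite{So08} and K\"ubel \cite{Ku}; see
\cite[\S1.5]{Wi16}. The main theorem of \cite{So08} says that
$\kappa_{x,w}(\rho^\vee)$ is Lefschetz over $\mathbb C$. For $p$ above the Coxeter
number and $X=G/B$, the algebra describes the modular category $\mathcal O$ of
\cite{So00}. In positive characteristic we take the above as the definition of
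the two filtrations.
\end{Remark}

\begin{Remark}\label{aim}
We have two aims. The first is to determine the layers of the Andersen filtration
in characteristic $p$ without any hypothesis on parity sheaves. Attaching a chain
of $N-1$ nodes to the Dynkin diagram, in a way prescribed by $\gamma$, we obtain
in \ref{tail} the formula
$$\sum_{i=1}^N\dim F^i(k\otimes_RC^!_{e,w})=h_{e,w[N]}(1)$$
for an explicit element $w[N]$ of the larger Weyl group. So the partial sums of
the series in Jantzen's sum formula are themselves multiplicities. In
\ref{general} we derive a formula for all $x$ and all regular directions over
$\mathbb F_p$. The second aim is the following theorem.
\end{Remark}

\begin{Theorem}\label{main}
Let $G$ be one of $\GL_n$, $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$,
$\mathrm{SO}_{2n}$. Put $n^*=2n$ in the first case. In the other cases put $n^*=3n$
and assume $p\neq2$. Suppose that Soergel's conjecture holds over $k$ for the group
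of rank $n^*$ in the same series. Then on every flag variety of $G$ all
$\kappa_{x,w}$ are Lefschetz in the generic direction.
\end{Theorem}

\begin{Corollary}\label{jantzen}
Under these assumptions the Jantzen filtration of each $\Delta(x)$ in the generic
direction is the grading filtration. Its layers are semisimple, and
$\sum_i[J^i/J^{i+1}:L(w)]v^i$ is the Kazhdan--Lusztig polynomial of $(x,w)$.
\end{Corollary}
\begin{proof}
Combine \ref{main} with \ref{AF}. By \ref{inherit} the $\cE_w$ are simple perverse
sheaves, so $\mathcal A$ is non-negatively graded and $\mathcal A_0$ is a product
of copies of $k$.
\end{proof}

\begin{Remark}
The opposite implication is known. Gabber and Joseph \cite{GJ} deduced the
Kazhdan--Lusztig formula from Jantzen's conjecture, and Fiebig \cite[\S6]{Fi05}
deduced it from the Lefschetz property. In our terms, \ref{split} excludes
strings of length $0$ for $x\neq w$, so a Lefschetz direction forces
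$h_{x,w}\in v\ZZ[v]$. Let $\mathcal T_n$ be the set of primes for which Soergel's
conjecture fails in rank $n$, and let $\mathcal L_n$ be the set of primes for which
no direction is Lefschetz for all pairs. Leaving aside the prime $2$ outside type
$A$, we get
$$\mathcal T_n\subset\mathcal L_n\subset\mathcal T_{n^*}.$$

In characteristic zero, Jantzen's conjecture is a theorem of Beilinson and
Bernstein \cite{BB}. Williamson \cite{Wi16} proved the Lefschetz property over
$\mathbb R$ for all Coxeter groups and dominant directions. So for $p=0$ Theorem
\ref{main} only gives another proof of a known statement. The earlier proofs rest
on weights or on Hodge--Riemann relations. They reach characteristic $p$ through
reduction modulo very large primes, as in \cite{Fi12}. Williamson also found that
regular directions need not be Lefschetz, even for $\mathfrak{sl}_4(\mathbb C)$, so
``generic'' cannot be replaced by ``regular'' in \ref{main}. For filtrations of
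Jantzen type on cell modules see also \cite{RH}.
\end{Remark}

\begin{Remark}
Several ingredients have predecessors. That splitting of direct images is governed
by intersection forms goes back to \cite{dCM,JMW}. Auxiliary nodes are used in
\cite{Wi17} to realize given numbers as intersection forms. In \cite[5.4]{BBD}
hard Lefschetz is derived from semisimplicity by means of universal hyperplane
sections, which in general leave the class of Schubert varieties. Restriction to
parabolic orbits is studied in \cite{Br,GH}, and for $S_{n-1}\subset S_n$ in
\cite{BBDVW}. Degeneration along a chain of parabolic subgroups is used by Patimo
\cite{Pa} for the cohomology of $G/B$.

We do not know whether $n^*$ can be replaced by $n$, and we prove no analogue of
\ref{main} for the exceptional groups. We make no claim about the $p$-adic Jantzen
filtration of Weyl modules.
\end{Remark}

\section{Attaching a tail}

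\begin{Remark}\label{tailconstr}
Let $G$ be a Kac--Moody group, possibly of finite type, with simple roots $\Pi$ and
Weyl group $W$, and let $X=G/B$. Let $\gamma$ be a cocharacter with
$\langle\alpha,\gamma\rangle>0$ for all $\alpha\in\Pi$. It defines a direction over
$k$, which need not be regular. Given $N\geq1$, enlarge the Cartan matrix by simple
roots $\beta_1,\dots,\beta_{N-1}$ forming a chain of type $A_{N-1}$. For
$\alpha\in\Pi$ we require
$$\langle\alpha,\beta_1^\vee\rangle=-\langle\alpha,\gamma\rangle,\qquad
\langle\beta_1,\alpha^\vee\rangle<0,$$
and the roots $\beta_2,\dots,\beta_{N-1}$ are not joined to $\Pi$. The negative
integers $\langle\beta_1,\alpha^\vee\rangle$ may be chosen freely. Let
$G^+\supset B^+$ be the resulting group, $Q\supset B^+$ the parabolic subgroup of
the chain, and $r_i$ the reflection for $\beta_i$. For $w\in W$ put
$$w[N]=r_{N-1}\cdots r_1w\in G^+/Q.$$
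\end{Remark}

\begin{Theorem}\label{tail}
Over any field and for all $w\neq e$ we have
$$h_{e,w[N]}=[\kappa_{e,w}(\gamma)]_N.$$
In particular $h_{e,w[N]}(1)=\sum_{i=1}^N\dim F^i$. Moreover, $\kappa_{e,w}(\gamma)$
is Lefschetz if and only if $h_{e,w[N]}\in v\ZZ[v]$ for all $N$.
\end{Theorem}
\begin{proof}
The last claim follows from the first by \ref{crit}(2) and \ref{split}. The case
$N=1$ also follows from \ref{split}, so let $N\geq2$. Let $Q_1\subset Q$ be the
parabolic subgroup for $\beta_2,\dots,\beta_{N-1}$, so that $Q/Q_1=\PP^{N-1}$. The
cells of $G^+/Q$ indexed by $W$ form a copy of $X$, on which $B^+$ acts through
$B$. The root subgroups for $-\beta_i$ with $i\geq2$ fix the base point and commute
with the root subgroups of $G$, so they act trivially on $X$. Hence $Q_1$ acts on
$X$ through $B$, and we get an ind-proper map
$$\pi:Z=Q\times_{Q_1}X\longrightarrow G^+/Q .$$

Let $r=r_j\cdots r_1$ with $0\leq j<N$, and let $e\neq y\in W$. For $i\geq2$ we have
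$ry\beta_i=r\beta_i>0$. The root $\beta_1$ is strictly antidominant for $W$, so
$y\beta_1$ involves some $\alpha\in\Pi$, and hence $ry\beta_1>0$. The elements $ry$
are therefore distinct minimal coset representatives, of length $j+|y|$. So $\pi$
maps the cells of $Z$ outside $Q\times_{Q_1}\{e\}$ isomorphically onto distinct
cells. Thus $\pi$ is injective away from the fibre over the base point $e$, and
that fibre is $\PP^{N-1}$.

Let $\tilde\cE$ be the $Q$-equivariant complex on $Z$ which restricts to
$\cE_w[N-1]$ on $X$, and put $\cK=\pi_*\tilde\cE$. Outside $e$ the complex $\cK$ is
parity, and it is indecomposable by \ref{jmw} and \ref{twist}. The cell $w[N]$ is
dense in its support, and $\cK$ restricts to $\cC_{w[N]}$ on it. So $\cK$ agrees
with $\cE_{w[N]}$ outside $e$.

The map $j_e^!\cE_w\to j_e^*\cE_w$ is the matrix $\kappa_{e,w}$ over $R$, acting
between sums of shifted constant sheaves. A character $\alpha\in\Pi$ of $Q_1$
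defines a line bundle of degree $\pm\langle\alpha,\beta_1^\vee\rangle$ on $Q/Q_1$,
with a sign independent of $\alpha$. Hence the characteristic homomorphism
$R\to H^*(\PP^{N-1})=k[t]/(t^N)$ is $\alpha\mapsto\langle\alpha,\gamma\rangle t$ for
a suitable generator $t$. By base change the non-equivariant map
$j_e^!\cK\to j_e^*\cK$ is $\kappa_{e,w}(\gamma)$, reduced modulo $t^N$ and shifted
by $[N-1]$. In particular the stalk and costalk at $e$ have the same parity as all
others, so $\cK$ is a parity complex. Now apply \ref{split} with $O=\{e\}$.
\end{proof}

\section{Transport to the base point}

\begin{Proposition}\label{move}
Let $X=G/B$ for a Kac--Moody group $G$, and let $\sigma,\tau$ be simple reflections
with $\langle\alpha_\tau,\alpha_\sigma^\vee\rangle=-1$. Let $X_0$ be the union of the
cells not involving $\tau$, let $\cF$ be an equivariant parity complex on $X_0$, and
let $y\in X_0$ with $y\sigma>y$. Suppose that the direction $\gamma$ satisfies
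$$\langle y\alpha_\tau,\gamma\rangle=0,\qquad\langle y\alpha_\sigma,\gamma\rangle\neq0.$$
Then the finite lengths of $\kappa_y(\theta_\sigma\theta_\tau\cF)(\gamma)$ are, with
multiplicities, the finite lengths of $\kappa_{y\sigma}(\cF)(\gamma)$ increased by one.
\end{Proposition}
\begin{proof}
We may assume that $\cF$ is even, and we suppress shifts. The subvariety $X_0$ is a
section of the $\PP^1$-bundle $\pi_\tau$ over $\pi_\tau(X_0)$. So both the
$!$-restriction and the $*$-restriction of $\theta_\tau\cF$ to $X_0$ are $\cF$. The
map between them is the Euler class $\lambda$ of the normal bundle of this section.
Up to a global sign, $\lambda$ restricts to $u\alpha_\tau$ at each fixed point $u$.

Let $a:Y\hookrightarrow X_0$ be the union of the cells $y$ and $y\sigma$. It is
$T$-equivariantly isomorphic to $\mathbb A^{|y|}\times\PP^1$. The cell $y$ is
$\mathbb A^{|y|}\times\{0\}$, with normal weight $\pm y\alpha_\sigma$. By base change
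along $\pi_\sigma$, the map $\kappa_y(\theta_\sigma\theta_\tau\cF)$ is
$\pm y\alpha_\sigma$ times the composite
$$H_T^*(Y,a^!\cF)\longrightarrow H_T^*(Y,a^*\cF)
\xrightarrow{\ \lambda\ }H_T^*(Y,a^*\cF).$$
Put $D=\mathbb A^{|y|}\times\{\infty\}$. Since
$y\sigma\alpha_\tau=y\alpha_\tau+y\alpha_\sigma$, comparison of integral classes at
the two fixed points gives $\lambda=\pm y\alpha_\tau\pm[D]$ on $Y$. The first term
vanishes in the direction $\gamma$, so we may replace $\lambda$ by $[D]$.

The divisor $D$ lies in the open cell of $Y$, where our complexes are sums of
shifted constant sheaves. With $[D]$ in place of $\lambda$ the composite therefore
factors as
$$H_T^*(Y,a^!\cF)\longrightarrow H_T^*(D,a^!\cF)
\xrightarrow{\ \kappa_{y\sigma}(\cF)\ }H_T^*(D,a^*\cF)\longrightarrow H_T^*(Y,a^*\cF).$$
The first map is restriction to the open cell, and it is surjective by parity. The
last is the Gysin map. The third term in its long exact sequence is
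$H_T^*(Y\setminus D,a^*\cF)$, which is the equivariant stalk of $\cF$ at $y$ and so
is even and free. Hence the Gysin map is a split injection.

After specialization, $\kappa_y(\theta_\sigma\theta_\tau\cF)$ thus arises from
$t\cdot\kappa_{y\sigma}(\cF)(\gamma)$ by composing with a surjection and a split
injection. This only adds strings of infinite length.
\end{proof}

\begin{Remark}\label{genconstr}
Now let $p>0$, let $G$ be semisimple of adjoint type, and let
$\gamma\in X_*(T)\otimes\mathbb F_p$ be regular. For $p$ at least the Coxeter number
one may take $\gamma=\rho^\vee$. Let $x,w\in W$ and choose a reduced expression
$x=\sigma_1\cdots\sigma_l$. Form a Kac--Moody group $\tilde G$ by attaching, for each
$j$, a new node $\tau_j$ to the node $\sigma_j$ by a simple edge. Choose a
cocharacter $\tilde\gamma$ of $\tilde G$ which is positive on all simple roots, is
congruent to $\gamma$ on the roots of $G$, and satisfies
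$$\langle\sigma_1\cdots\sigma_{j-1}\alpha_{\tau_j},\tilde\gamma\rangle\equiv0\pmod p
\qquad(1\leq j\leq l).$$
This is possible, because the root in question differs from $\alpha_{\tau_j}$ by an
element of the root lattice of $G$. Let $m_u$ be the number of summands which are
shifts of $\cE_u$ in
$$\cF=\theta_{\sigma_1}\theta_{\tau_1}\cdots\theta_{\sigma_l}\theta_{\tau_l}\cE_w .$$
The $m_u$ are obtained from the $p$-Kazhdan--Lusztig polynomials of $\tilde G$ by a
multiplication in the Hecke algebra. Applying \ref{tailconstr} to
$(\tilde G,\tilde\gamma)$, we put $c_0=0$ and
$$c_N=\sum_{u\neq e}m_u\,h_{e,u[N]}(1)\qquad(N\geq1).$$
\end{Remark}

\begin{Theorem}\label{general}
For $i\geq1$ the Andersen filtration of $k\otimes_RC^!_{x,w}$ and the Jantzen
filtration of $\Delta(x)$ in the direction $\gamma$ satisfy
$$\dim F^i/F^{i+1}=[J^i/J^{i+1}:L(w)]=2c_{l+i}-c_{l+i-1}-c_{l+i+1}.$$
\end{Theorem}
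\begin{proof}
Apply \ref{move} for $j=l,\dots,1$, with $y=\sigma_1\cdots\sigma_{j-1}$,
$\sigma=\sigma_j$ and $\tau=\tau_j$. It shows that $\dim F^i/F^{i+1}$ is the number
of strings of length $l+i$ of $\kappa_e(\cF)(\tilde\gamma)$. By \ref{tail}, $c_N$ is
the sum of $\min(s,N)$ over the lengths $s$ of this map. For $N\geq1$ the number
$2\min(s,N)-\min(s,N-1)-\min(s,N+1)$ is $1$ if $s=N$ and is $0$ otherwise, also for
$s=\infty$.
\end{proof}

\section{Flags in the classical groups}

\begin{Remark}\label{flags}
From now on $V$ is a complex vector space with a bilinear form. The form is zero in
series $A$, and otherwise it is nondegenerate symmetric or alternating and
$p\neq2$. Let $G$ be $\GL(V)$, $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$, of rank $n$. For
$d=(d_1,\dots,d_m)\in\mathbb N^m$ let $X(V,d)$ be the variety of chains
$$0=F_0\subset F_1\subset\dots\subset F_m=V,\qquad\dim F_i/F_{i-1}=d_i,$$
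where outside series $A$ we require $F_i^\perp=F_{m-i}$. This is a flag variety in
the sense of \ref{conv}. For $\mathrm{SO}_{2n}$ it may have two components. Every
$G/Q$ is a component of some $X(V,d)$.

Let $H\subset V$ be isotropic. Then $H^\perp/H$ belongs to the same series, and a
flag $F$ has a \textbf{reduction} with terms $((F_i\cap H^\perp)+H)/H$. Fix an index
$c$ for which the following set is not empty. Reduction gives a map
$$\{F\mid H\cap F_{c-1}=0,\ H\subset F_c\}\longrightarrow X(H^\perp/H,d').$$
Here $d'$ arises from $d$ by subtracting $\dim H$ at the place $c$ and, outside
series $A$, once more at the place $m+1-c$. This map is the Bia\l ynicki-Birula
fibration for a cocharacter with weights $1,0,-1$ on a splitting of
$H\subset H^\perp\subset V$. So it is a locally trivial fibration in affine spaces,
with the fixed locus as a section. Its fibres are the orbits of the unipotent
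radical of the stabilizer of $H$.
\end{Remark}

\begin{Remark}\label{setup}
Let $n\geq1$ and $X=X(V,d)$. Let $L$ be the first line of the standard flag defining
$B$. Then $V'=L^\perp/L$ has groups $G'\supset B'\supset T'$ of rank $n-1$. We have
$T=\mathbb C^\times\times T'$ and $R=R'[z]$, where $z$ is the Chern class of $L$. Fix
$c$ and put
$$\Omega=\{F\mid L\not\subset F_{c-1}\},\qquad O=\{F\in\Omega\mid L\subset F_c\}.$$
Then $\Omega$ is an open union of cells and $i:O\hookrightarrow\Omega$ is closed.
Every cell lies in $O$ for exactly one $c$. By \ref{flags}, $O$ is fibred in affine
spaces over a flag variety $X'$ of $G'$, and the cells $y$ of $O$ are the preimages
of the cells $y'$ of $X'$. On $O$ the complex $\cE_y$ is a shifted pullback of
$\cE_{y'}$. The factor $\mathbb C^\times$ acts trivially on $X'$, so for
$x,y,u\in O$ we have
$$\Hom^\bullet_B(\cE_y|_O,\cE_u|_O)=k[z]\otimes\Hom^\bullet_{B'}(\cE_{y'},\cE_{u'}),
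\qquad\kappa_{x,y}=k[z]\otimes\kappa_{x',y'}.$$
\end{Remark}

\begin{Lemma}\label{even}
If $\cF$ is an even equivariant complex on $X$, then so are $i^*\cF$ and $i^!\cF$.
\end{Lemma}
\begin{proof}
This is well known, compare \cite{Br,GH}. By duality it suffices to treat $i^*$. The
components of $O$ are orbits of the stabilizer $P$ of $L$. After a smooth pullback we
must show that an even complex on $G/B$ restricts to an even complex on every
$P$-orbit. This is clear for $\cE_e$. By \ref{jmw} it remains to see that the
property passes from $\cF$ to $\pi_{\sigma*}\cF$.

Let $\bar O$ be a $P$-orbit in the target of $\pi_\sigma$. Each fibre of $\pi_\sigma$
consists of a point and an affine line, each contained in a cell. If
$\pi_\sigma^{-1}(\bar O)$ is a single orbit, this shows that $\pi_{\sigma*}\cF$ has
even stalks on $\bar O$. By duality its restriction to $\bar O$ has even costalks as
well. Otherwise the preimage consists of two orbits, a section and an
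$\mathbb A^1$-bundle over $\bar O$. On each of them $\cF$ is the pullback of an even
complex on $\bar O$. Then $\pi_{\sigma*}\cF|_{\bar O}$ is an extension of two even
complexes.
\end{proof}

\begin{Definition}\label{Phi}
By \ref{setup} a morphism $\cE_y\to\cE_u[j]$ on $O$ is uniquely a sum
$\sum z^a f_a$ with morphisms $f_a$ on $X'$. Replacing each $f_a$ by its residue
\ref{res} defines functors $M_y$ from equivariant parity complexes on $O$ to graded
free $k[z]$-modules, with $M_y/zM_y=\bar M_y$. For $y\in O$ and $w\in\Omega$ we
obtain a balanced map
$$\Phi_{y,w}:M_y(i^!\cE_w)\longrightarrow M_y(i^*\cE_w).$$
We apply \ref{strings} to it with $z$ in place of $t$.
\end{Definition}

\begin{Lemma}\label{bound}
For $w\in\Omega\setminus O$ the lengths $s$ of $\Phi_{y,w}$ satisfy $1\leq s<\dim V$.
\end{Lemma}
\begin{proof}
The lower bound is \ref{split}. The subvariety $O\subset\Omega$ is the zero set of the
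tautological section of the equivariant vector bundle $\Hom(L,V/F_c)$, of rank
$r<\dim V$. Its Euler class $\varepsilon$ vanishes on the complement
$j:\Omega\setminus O\hookrightarrow\Omega$. So $\varepsilon$ acts as zero on the third
term of the triangle
$$i^!\cE_w\to i^*\cE_w\to i^*j_*j^*\cE_w\to,$$
and its action on $i^*\cE_w$ factors through $i^!\cE_w[2r]$.

Classes of positive degree in $H^*_{B'}(X')$ act with residue zero. Hence
$\varepsilon$ acts on $M_y$ as the product of the $\mathbb C^\times$-weights of our
bundle at $y$. These weights are $-z$ and, outside series $A$, possibly $-2z$. So
$z^r$ annihilates the cokernel of $\Phi_{y,w}$.
\end{proof}

\section{Thickening a step}

\begin{Remark}\label{thick}
Keep the notation of \ref{setup} and let $N\geq1$. Take a space $H_0$ of dimension
$N-1$. Put $V^+=V\oplus H_0$ in series $A$, and otherwise
$V^+=V\oplus H_0\oplus H_0^*$ with the hyperbolic form on the new summands. The group
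$G^+$ of $V^+$ has rank $n+N-1$. Let $A=L\oplus H_0$. We define $B^+\subset G^+$ by a
flag which begins with $L$, runs through $A$, and induces the standard flag on
$A^\perp/A=V'$.

Adding $H_0$ to the $c$-th step of a flag, and $H_0^*$ to the step $m+1-c$, embeds
$X$ into a flag variety $X^+=X(V^+,d^+)$ with the same number of steps. In the rest of
the paper $w\mapsto w[N]$ denotes this embedding.
\end{Remark}

\begin{Theorem}\label{cable}
For $x\in O$ and $w\in\Omega\setminus O$ we have
$$h_{x[N],w[N]}=\sum_{y\in O}h_{x,y}\,[\Phi_{y,w}]_N .$$
\end{Theorem}
\begin{proof}
Put
$$\Omega^+=\{F\in X^+\mid A\cap F_{c-1}=0\},\qquad
O^+=\{F\in\Omega^+\mid A\subset F_c\},$$
with inclusion $i_+:O^+\hookrightarrow\Omega^+$. By \ref{flags}, $O^+$ is fibred in
affine spaces over the same variety $X'$ as $O$, and the cell $y[N]$ lies over $y'$.
Hence $h_{x[N],y[N]}=h_{x,y}$ for $x,y\in O$. So it suffices to show that
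$i_+^*\cE_{w[N]}$ is a parity complex in which $\cE_{y[N]}$ has graded multiplicity
$[\Phi_{y,w}]_N$.

\emph{The complex $\cK$.} Let $\PP\cong\PP^{N-1}$ be the space of hyperplanes in $A$
and let
$$Z=\{(H,F)\in\PP\times\Omega^+\mid H\subset F_c\}.$$
The projection $\pi:Z\to\Omega^+$ is proper. Outside $O^+$ it is injective, since
there $H=A\cap F_c$, and $\pi^{-1}(O^+)=\PP\times O^+$.

Let $Q$ be generated by $B^+$ and $\GL(A)$, and let $Q_1$ be the stabilizer of $H_0$
in $Q$. Then $Z=Q\times_{Q_1}Z_0$, where $Z_0$ is the fibre over $H_0$. The action on
$H_0^\perp/H_0=V$ is a surjection $Q_1\to B$. Consider a flag with
$H_0\cap F_{c-1}=0$ and $H_0\subset F_c$. It satisfies $A\cap F_{c-1}=0$ exactly when
its reduction lies in $\Omega$. So by \ref{flags} reduction is a $Q_1$-equivariant
fibration in affine spaces
$$q:Z_0\to\Omega,\qquad q^{-1}(O)=O^+ .$$
Let $\tilde\cE$ be the $Q$-equivariant complex on $Z$ which restricts to
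$q^*\cE_w[\dim Z-\dim X]$ on $Z_0$. Put $\cK=\pi_*\tilde\cE$ and forget its
equivariance.

\emph{Outside $O^+$.} There $\cK$ is parity. It is indecomposable by \ref{jmw} and
\ref{twist}, since $q^*$ is fully faithful. The preimage under $q$ of the cell $w$ is
the $Q_1$-orbit of $w[N]$. Write $Q_1=Q_0Q_2$, where $Q_0\subset B^+$ acts trivially
on $A$ and $Q_2$ is the stabilizer of $H_0$ in $\GL(A)$. Every term of the $T$-fixed
flag $w[N]$ meets $A$ in $0$, $H_0$ or $A$, because $w\in\Omega$. Hence $Q_2$ fixes
$w[N]$, and the $Q_1$-orbit of $w[N]$ is a $Q_0$-orbit. Moreover $B^+H_0$ is open in
$\PP$, since $L\not\subset H_0$. So the cell $w[N]$ is dense in the support of $\cK$
outside $O^+$. By our choice of shift, $\cK$ agrees there with $\cE_{w[N]}$.

\emph{On $O^+$.} The passage from complexes on $\Omega$ to complexes on $\Omega^+$
just described consists of smooth pullback, descent and proper direct image. So it
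carries $i^!\cE_w\to i^*\cE_w$ to $i_+^!\cK\to i_+^*\cK$. Complexes on $O^+$ which are
constructible along the cells are pulled back from $X'$. We may therefore compute
after restriction to the section $X'\subset O^+$.

The preimage of this section in $Z$ is $\PP\times X'=\GL(A)\times_{Q_2}X'$. The map
$Q_2\to B$ is the action on the line $A/H_0$, followed by the inclusion of the factor
$\mathbb C^\times$ of $T$. Hence $\cE_y$ becomes a shift of $k_\PP\boxtimes\cE_{y'}$,
and a morphism $z^af$ becomes $\zeta^a\boxtimes f$, where $\zeta=c_1(A/H)$ generates
$H^*(\PP)=k[\zeta]/(\zeta^N)$. We have
$\dim Z-\dim X=N-1+\dim O^+-\dim O$. So after $\pi_*$ our construction sends
$$\cE_y\ \longmapsto\ \cE_{y[N]}\otimes k[\zeta]/(\zeta^N)\,[N-1],
\qquad z^af\ \longmapsto\ f\otimes\zeta^a .$$

By \ref{even} it follows that $i_+^!\cK$ and $i_+^*\cK$ have the same parity as $\cK$
has outside $O^+$. Thus $\cK$ is a parity complex. It also follows that
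$\bar M_{y[N]}(i_+^!\cK)\to\bar M_{y[N]}(i_+^*\cK)$ is $\Phi_{y,w}$, reduced modulo
$z^N$ and shifted by $[N-1]$. Lemma \ref{split} finishes the proof.
\end{proof}

\begin{Corollary}\label{onestep}
If Soergel's conjecture holds for the varieties $X^+$ with $1\leq N<\dim V$, then
$\Phi_{y,w}$ is Lefschetz for all $y\in O$ and $w\in\Omega$.
\end{Corollary}
\begin{proof}
For $w\in O$ the map is an identity between modules generated in degree zero. Let
$w\notin O$. All terms in \ref{cable} have non-negative coefficients, and
$h_{y,y}=1$. Taking $x=y$ we get $[\Phi_{y,w}]_N\in v\ZZ[v]$ for $N<\dim V$. Now use
\ref{bound} and \ref{crit}(2).
\end{proof}

\section{The generic direction}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $\delta_d(x,w)\neq0$ in $R$ for all $d$. We use induction on $n$,
the case $n=0$ being trivial. Choose $c$ with $x\in O$. We may assume $w\in\Omega$,
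since otherwise $\cE_w$ vanishes on $\Omega$.

The groups occurring in \ref{onestep} have rank at most $n+\dim V-2\leq n^*$. So by
\ref{inherit} all $\Phi_{y,w}$ are Lefschetz. We can therefore choose decompositions
$$i^!\cE_w=\bigoplus_\nu\cE_{y_\nu}[-s_\nu],\qquad
i^*\cE_w=\bigoplus_\nu\cE_{y_\nu}[s_\nu]$$
in which the maps $\Phi_{y,w}$ are diagonal with entries $z^{s_\nu}$. The
$(\mu,\nu)$-component of $i^!\cE_w\to i^*\cE_w$ has the form $\sum_az^af_a$ with
$$f_a\in\Hom_{B'}^{\,s_\mu+s_\nu-2a}(\cE_{y_\nu'},\cE_{y_\mu'}).$$
The parity sheaves on $X'$ are simple perverse sheaves with endomorphism ring $k$.
Hence $f_a=0$ for $2a>s_\mu+s_\nu$. For $2a=s_\mu+s_\nu$ the morphism $f_a$ is
determined by its residue, so it is the identity if $\mu=\nu$ and zero otherwise.

Since $j_x$ factors through $i$, we get decompositions
$$C^!_{x,w}=\bigoplus_\nu k[z]\otimes C^!_{x',y'_\nu}[-s_\nu],\qquad
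C^*_{x,w}=\bigoplus_\nu k[z]\otimes C^*_{x',y'_\nu}[s_\nu].$$
The map $\kappa_{x,w}$ is the map induced on costalks by $i^!\cE_w\to i^*\cE_w$,
followed by $\bigoplus_\nu\kappa_{x',y'_\nu}$. Choose homogeneous $R'$-bases of the
$C^!_{x',y'_\nu}$ and the $C^*_{x',y'_\nu}$. The $(\mu,\nu)$-block of $\kappa_{x,w}$
is then a polynomial in $z$ of degree at most $(s_\mu+s_\nu)/2$. The coefficient of
$z^{(s_\mu+s_\nu)/2}$ is $\kappa_{x',y'_\nu}$ for $\mu=\nu$ and is zero otherwise.

The submatrix $(\kappa_{x,w})_{\leq d}$ retains from the $\nu$-th summands exactly the
rows and columns of $(\kappa_{x',y'_\nu})_{\leq d-s_\nu}$, say $m_\nu$ of each.
Expanding the determinant gives
$$\delta_d(x,w)=z^{\sum m_\nu s_\nu}\prod_\nu\delta_{d-s_\nu}(x',y'_\nu)
+\text{terms of lower degree in }z .$$
The product is nonzero in $R'$ by induction.
\end{proof}

\begin{Corollary}
On the Grassmannians of $\GL_n$ all $\kappa_{x,w}$ are Lefschetz in the generic
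direction, over every field.
\end{Corollary}
\begin{proof}
The preceding proof uses Soergel's conjecture only for flag varieties with the same
number of steps as $X$, which here are Grassmannians. Their Schubert varieties have
small resolutions of generalized Bott--Samelson type \cite{Ze}. Over any field the
direct image of the constant perverse sheaf is then a parity complex
\cite[\S4.1]{JMW} and, by smallness, the intersection cohomology complex.
\end{proof}

\section{Global hard Lefschetz}

\begin{Remark}\label{globsetup}
In this section $V'$ has rank $n$ and $V$ has rank $n+1$. We assume that Soergel's
conjecture holds over $k$ in rank $(n+1)^*$. For $0\leq j\leq n$ let $Y_j$ be the
variety of isotropic flags $F_1\subset\dots\subset F_j$ in $V'$ with $\dim F_i=i$.
Thus $Y_0$ is a point, and $Y_n$ consists of one or two copies of $G'/B'$. Let
$g:Y_j\to Y_{j-1}$ be the projection and let $\eta_j=c_1(F_j/F_{j-1})$. An operator
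$\eta$ of degree $2$ on a graded space $M$ \textbf{satisfies hard Lefschetz} if all
maps $\eta^i:M^{-i}\to M^i$ are bijective.
\end{Remark}

\begin{Proposition}\label{rel}
For $u\in Y_j$ and $y\in Y_{j-1}$ the operator $\eta_j$ satisfies hard Lefschetz on
$\bar M_y(g_*\cE_u)$.
\end{Proposition}
\begin{proof}
Apply \ref{setup} with $c=j$ to the variety $X$ of isotropic flags
$F_1\subset\dots\subset F_j$ in $V$ with $\dim F_i=i$. Then $X'=Y_{j-1}$, and we
identify its cells with those of $O$. Put
$$Z=\{(F,E)\mid F\in\Omega,\ E\text{ isotropic of dimension }j+1,\ F_j+L\subset E\}.$$
The reductions of $F_1,\dots,F_{j-1},E$ define a map $q:Z\to Y_j$. It is the composite
of the $\PP^1$-bundle which forgets $F_j$ and a fibration in affine spaces as in
\ref{flags}. The projection $\pi:Z\to\Omega$ is proper. The preimage
$D=\pi^{-1}(O)$ is the section $F_j=F_{j-1}+L$ of the $\PP^1$-bundle, and
$D=O\times_{Y_{j-1}}Y_j$. Its normal bundle $\Hom(L,E/F_j)$ has Euler class
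$\eta_j-z$. On $Z\setminus D$ the map $\pi$ is injective, since $E=F_j+L$, and $q$ is
a composite of fibrations in affine spaces.

Consider the self-dual equivariant complex $\cK=\pi_*q^*\cE_u[\dim Z-\dim Y_j]$.
Outside $O$ it is an indecomposable parity complex, so it agrees there with some
$\cE_w$. The divisor $D$ is smooth over $Y_j$. By base change, $i^!\cK$ and $i^*\cK$
are shifted pullbacks of $g_*\cE_u$, and the map between them is $\eta_j-z$. In
particular $\cK$ is a parity complex.

Write $M=\bar M_y(g_*\cE_u)$. The map $M_y(i^!\cK)\to M_y(i^*\cK)$ is
$$\eta_j-z:\ k[z]\otimes M[-1]\longrightarrow k[z]\otimes M[1].$$
Its cokernel is $M[1]$, with $z$ acting as $\eta_j$. Since $\cK$ is the sum of $\cE_w$
and a complex supported on $O$, this is also the cokernel of $\Phi_{y,w}$. That map is
Lefschetz by \ref{onestep}.
\end{proof}

\begin{Theorem}\label{global}
Let $G'$ be a classical group of rank $n$, and make the assumption of
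\ref{globsetup}. Let $u\in G'/B'$ and suppose that $p=0$ or $p>|u|$. Then a general
class in $H^2(G'/B';\bar k)$ satisfies hard Lefschetz on the intersection cohomology
$H^*(\cE_u)\otimes\bar k$ of the Schubert variety of $u$.
\end{Theorem}
\begin{proof}
We extend scalars to $\bar k$. Hard Lefschetz is an open condition, so it suffices to
find one such class. We do this for $u\in Y_j$ by induction on $j$. We have
$$H^*(\cE_u)=\bigoplus_y\bar M_y(g_*\cE_u)\otimes H^*(\cE_y),$$
where only cells with $|y|\leq|u|$ occur. Choose $\lambda\in H^2(Y_{j-1})$ which
satisfies hard Lefschetz on all these $H^*(\cE_y)$. It acts as $1\otimes\lambda$.

Decompose $\eta_j=\sum_a\eta^{(a)}$, where $\eta^{(a)}$ raises the degree of the first
tensor factor by $a$. This component comes from morphisms of degree $2-a$ between
simple perverse sheaves. So it vanishes for $a>2$, and $\eta^{(2)}=\eta_j\otimes1$.
For $\epsilon\neq0$ conjugate by the automorphism which is $\epsilon^{-i}$ in degree
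$i$ of the first factor. This turns $\lambda+\epsilon^2\eta_j$ into
$\lambda+\sum_a\epsilon^{2-a}\eta^{(a)}$. By openness it is enough to treat the value
of this family at $\epsilon=0$, which is $1\otimes\lambda+\eta_j\otimes1$.

By \ref{rel} and the choice of $\lambda$, this operator is a direct sum of tensor
products of two Jordan blocks centred at degree zero. If two such blocks have sizes
$m$ and $m'$, then $m+m'-2\leq|u|$, because $H^*(\cE_u)$ vanishes above degree $|u|$.
For $p=0$ or $p>m+m'-2$ the blocks are the simple $\mathrm{SL}_2$-modules of
dimensions $m$ and $m'$, and their tensor product decomposes by the Clebsch--Gordan
rule. It is thus again a sum of Jordan blocks centred at zero.
\end{proof}

\begin{Remark}
Some bound on $p$ is needed in \ref{global}, in contrast to \ref{main}. For the whole
flag variety Patimo \cite{Pa} showed that, apart from a few small cases, a Lefschetz
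class exists exactly when $p$ exceeds the dimension.
\end{Remark}

\end{document}
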